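# A short proof of well-posedness for quasilinear parabolic systems under Petrovskii's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallagher and Moussa proved that the system $\partial_tU-\operatorname{div}(A(U)\nabla U)=F$ is locally well posed in $H^s(\mathbb T^d)$, $s>d/2$, when the eigenvalues of $A$ have positive real parts. We give a short, self-contained proof based on one weighted energy estimate and one contraction. It uses no partition of unity, subdivision of time, Hölder estimates or Littlewood–Paley theory. The same contraction gives their results on small data, lifetime and blow-up. The stability constant is independent of the time interval.

## 1. The theorem

Let $\mathscr P$ be the set of real $N\times N$ matrices whose eigenvalues all have positive real part. Fix a smooth map $A:\mathbb R^N\to\mathscr P$ and a real number $s>d/2$. On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with total measure normalized to $1$, consider
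$$
\partial_tU-\operatorname{div}\big(A(U)\nabla U\big)=F,\qquad U(0)=U^0. \tag{1}
$$
Here $\operatorname{div}(A(U)\nabla U)=\sum_k\partial_k(A(U)\partial_kU)$.

Write $\bar f$ for the spatial mean of $f$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\Lambda^r$ be the Fourier multiplier $\langle\xi\rangle^r$, so that $\|f\|_r=\|\Lambda^rf\|_{L^2}$ is the $H^r$ norm. We abbreviate $L^p(0,T;H^r)$ to $L^pH^r$. The spaces of solutions, forces and data are those of [GM]:
$$
\begin{aligned}
E_T&=C([0,T];H^s)\cap L^2H^{s+1}, & \|U\|_{E_T}^2&=\|U\|_{L^\infty H^s}^2+\|\nabla U\|_{L^2H^s}^2,\\
Y_T&=L^2H^{s-1}, & \|F\|_{Y_T}&=\|F\|_{L^2H^{s-1}}+\|\bar F\|_{L^1(0,T)},\\
D_T&=H^s\times Y_T, & \|(U^0,F)\|_{D_T}&=\|U^0\|_s+\|F\|_{Y_T}.
\end{aligned}
$$
For $T=\infty$ the last two norms may be infinite. Solutions are understood in the sense of distributions.

**Theorem 1.** *Fix $0<\theta<\min(1,s-d/2)$. There is a nondecreasing function $K:(0,\infty)\to[1,\infty)$, depending only on $A,d,s,\theta$, such that the following hold for all $R>0$ and $0<T<\infty$.*

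*(a) If $\|(U^0,F)\|_{D_T}\le R$ and $\min(1,T)^{\theta/2}\,R\,K(R)\le1$, then (1) has a solution in $E_T$.*

*(b) Let $U_1,U_2\in E_T$ solve (1) with data $(U_1^0,F_1)$ and $(U_2^0,F_2)$. If $\|U_i\|_{E_T}\le R$ and $\|F_i\|_{Y_T}\le R$ for $i=1,2$, then*
$$
\|U_1-U_2\|_{E_T}\le K(R)\,\|(U_1^0-U_2^0,F_1-F_2)\|_{D_T}.
$$

Let $T^\star$ be the supremum of the times $T$ for which (1) has a solution in $E_T$. In the following corollary, part (i) is the main theorem of Gallagher and Moussa [GM, Theorem 1]. Parts (ii)–(iv) are their Theorem 2.

**Corollary 2.** *Let $(U^0,F)\in D_\infty$.*

*(i) For some $T>0$, problem (1) has a unique solution in $E_T$. For any $T$, two solutions of norm at most $R'$ in $E_T$, with data of norm at most $R$ in $D_\infty$, satisfy the estimate in (b) with constant $K(\max(R,R'))$.*

*(ii) If $\|(U^0,F)\|_{D_\infty}\le 1/K(1)$, then $T^\star=\infty$.*

*(iii) If $\|(U^0,F)\|_{D_\infty}\le R$, then $T^\star\ge(RK(R))^{-2/\theta}$.*

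*(iv) If $T^\star<\infty$, then $\|U(t)\|_s\to\infty$ as $t\uparrow T^\star$.*

*Proof.* For (i), apply (a) with $R>\|(U^0,F)\|_{D_1}$ and $T\le1$ small. Part (b) gives stability, and uniqueness on every interval. For (ii), take $R=1/K(1)\le1$. Then $RK(R)\le1$, so (a) applies for every $T$. For (iii), apply (a) with $T=(RK(R))^{-2/\theta}$.

For (iv), suppose that $\|U(t_n)\|_s$ is bounded along a sequence $t_n\uparrow T^\star$. The data $(U(t_n),F(t_n+\cdot))$ are then bounded in $D_1$. By (a), the solution can be continued from $t_n$ for a positive time independent of $n$. For large $n$ this contradicts the definition of $T^\star$. ∎

## 2. Previous work and what is new

**Previous work.** Amann [Am] proved local well-posedness in $W^{1,p}$, $p>d$, for a larger class of systems, using analytic semigroups and interpolation theory.

To our knowledge, the only proof of the $H^s$ theorem in the form above is that of [GM]. Its linear estimate is built in four stages:

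1. constant matrices, by triangularization;
2. time-dependent matrices, by subdividing time;
3. regular matrix fields, by a partition of unity;
4. Hölder matrix fields, by mollification and quantitative continuity of the spectrum.

It also uses a product law proved with paraproducts, and space-time Hölder estimates. A continuity method and a contraction then give local existence. Parts (ii)–(iv) require a second contraction and a propagation-of-regularity result. Bertolino [Be] recently gave a simpler argument in the same spaces for a class of triangular systems, where scalar estimates suffice.

Symmetrizers are a classical alternative to localization. Taylor [Ta, Ch. 7] uses them for parabolic systems within the pseudodifferential and paradifferential calculus. Chen and Jüngel [CJ] use Lyapunov's matrix equation to study entropies of cross-diffusion systems.

The closest energy method is that of Adogbo and Danchin [AD, Theorem 1.2]. They apply a weight $S(U)$ to dyadic blocks, with parabolic data in $B^s_{2,1}$, $s\ge d/2$, and forces in $L^1_tB^s_{2,1}$. Their estimate requires $\partial_t(S(U))\in L^1_tL^\infty_x$. In the present setting we only know that $\partial_tU\in L^2H^{s-1}$, which does not give this bound when $s<d/2+1$.

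**What is new.** Our contribution is the proof, which rests on two observations.

- The Lyapunov matrix $S(U)$ can be used directly as the weight in an $H^s$ energy, with no pointwise bound on $\partial_tU$. Up to its mean, $\partial_tU$ is the divergence of a field in $L^2H^s\subset L^2_tL^\infty_x$. One integration by parts therefore controls the term containing $\partial_t(S(U))$. This replaces all four stages above.
- We fix the linear part along one reference trajectory. The remainder then has Lipschitz constant at most $\min(1,T)^{\theta/2}RK(R)$. A single contraction thus covers both short times and small data, and the existence time depends only on the size of the data.

As a by-product, the stability constant does not depend on $T$, whereas the one produced by the argument in [GM, §4.2] does.

The other ingredients are standard. The homotopy to the heat equation and the final Gronwall argument also appear in [GM]. Contraction around a fixed linear operator is familiar from [CL]. We do not treat the separate endpoint Besov theorem of [GM].

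## 3. Two classical lemmas

Put $\sigma=s-\theta>d/2$. Constants $C$ may depend on $d,N,s,\theta$ and on the fixed smooth maps involved. Constants $C_R$ may also depend on $R$, and are taken nondecreasing in $R$. **No such constant depends on $T$.** Vectors and matrices carry the Euclidean norm.

The following inequalities are read off from Fourier coefficients, using the Cauchy–Schwarz and Hölder inequalities:
$$
\|f\|_{L^\infty}\le\|\hat f\|_{\ell^1}\le C\|f\|_\sigma,\qquad
\|f\|_\sigma\le\|f\|_{s-1}^\theta\|f\|_s^{1-\theta},\qquad
\|f-\bar f\|_s\le\|\nabla f\|_s. \tag{2}
$$
Taking $G=\nabla\Delta^{-1}(f-\bar f)$, we can write any $f\in H^{s-1}$ as
$$
f=\bar f+\operatorname{div}G,\qquad \|G\|_s\le\sqrt2\,\|f\|_{s-1}. \tag{3}
$$
Conversely, $\|\operatorname{div}G\|_{Y_T}\le\|G\|_{L^2H^s}$ for every $G\in L^2H^s$, because a divergence has mean zero.

The first lemma contains weak forms of the Kato–Ponce and Moser estimates [KP, Mo]. We include proofs, by standard Fourier and Banach algebra arguments, to show that nothing deeper is needed.

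**Lemma 3.** *(a) For $a,f\in H^s$, the commutator $[\Lambda^s,a]f=\Lambda^s(af)-a\Lambda^sf$ satisfies*
$$
\|[\Lambda^s,a]f\|_0\le C\|a\|_s\|f\|_\sigma. \tag{4}
$$
*Consequently,*
$$
\|af\|_s\le\|a\|_{L^\infty}\|f\|_s+C\|a\|_s\|f\|_\sigma\le C\|a\|_s\|f\|_s. \tag{5}
$$

*(b) Let $\Phi$ be smooth on $\mathbb R^N$, and let $u,v$ be $\mathbb R^N$-valued with $\|u\|_s,\|v\|_s\le R$. Then*
$$
\|\Phi(u)\|_s\le C_R,\qquad \|\Phi(u)-\Phi(v)\|_s\le C_R\|u-v\|_s.
$$

*Proof.* (a) We have
$$
\big|\langle\xi+\eta\rangle^s-\langle\eta\rangle^s\big|\le C\big(\langle\xi\rangle^s+\langle\xi\rangle^\theta\langle\eta\rangle^\sigma\big).
$$
Indeed, if $\langle\eta\rangle\le2\langle\xi\rangle$, the left side is at most $3^s\langle\xi\rangle^s$. Otherwise the mean value theorem bounds it by $C|\xi|\langle\eta\rangle^{s-1}\le C\langle\xi\rangle^\theta\langle\eta\rangle^\sigma$.

The Fourier coefficient of the commutator at $\zeta$ is
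$$
\sum_{\xi+\eta=\zeta}\big(\langle\xi+\eta\rangle^s-\langle\eta\rangle^s\big)\hat a(\xi)\hat f(\eta).
$$
Young's inequality $\ell^1*\ell^2\subset\ell^2$ and (2) therefore give
$$
\|[\Lambda^s,a]f\|_0\le C\|a\|_s\|\hat f\|_{\ell^1}+C\|\widehat{\Lambda^\theta a}\|_{\ell^1}\|f\|_\sigma\le C\|a\|_s\|f\|_\sigma.
$$

(b) Let $a\in H^s$ be real and scalar. Since $H^s$ is an algebra, $g(t)=e^{ita}$ is a smooth curve in $H^s$, with $g'=iag$ and $\|g\|_0=1$. Multiplication by $ia$ is skew-adjoint on $L^2$. Hence (4) and interpolation between $L^2$ and $H^s$ give
$$
\frac d{dt}\|g\|_s\le\|[\Lambda^s,a]g\|_0\le C\|a\|_s\|g\|_s^{1-\theta/s}.
$$
Integrating over $[0,1]$ yields $\|e^{ia}\|_s\le(1+C\|a\|_s)^{s/\theta}$.

Since $\|u\|_{L^\infty}\le CR$, we may cut off $\Phi$ outside a ball depending only on $R$. Fourier inversion then gives $\Phi(u)=\int_{\mathbb R^N}\psi(\omega)e^{i\omega\cdot u}\,d\omega$, with $\psi$ a Schwartz function. Thus
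$$
\|\Phi(u)\|_s\le\int_{\mathbb R^N}|\psi(\omega)|\,(1+CR|\omega|)^{s/\theta}\,d\omega\le C_R.
$$
For the Lipschitz bound, apply this estimate to $D\Phi$ and use (5) in
$$
\Phi(u)-\Phi(v)=\int_0^1D\Phi\big(v+t(u-v)\big)(u-v)\,dt. \qquad ∎
$$

**Lemma 4 (Lyapunov).** *Each $B\in\mathscr P$ admits a symmetric positive definite matrix $\Sigma(B)$, depending smoothly on $B$, such that*
$$
2\,\Sigma(B)w\cdot Bw=|w|^2\qquad\text{for all }w\in\mathbb R^N. \tag{6}
$$

*Proof.* The matrix $e^{-tB}$ decays exponentially as $t\to\infty$. For any matrix $Q$, differentiating the integrand shows that
$$
X=\int_0^\infty e^{-tB^{\mathsf T}}Q\,e^{-tB}\,dt
$$
solves $B^{\mathsf T}X+XB=Q$. So the linear map $X\mapsto B^{\mathsf T}X+XB$ is onto, hence invertible. Let $\Sigma(B)$ be the solution for $Q=I$. It satisfies (6), it is symmetric positive definite by the integral formula, and it is smooth in $B$ by Cramer's rule. ∎

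## 4. The linear problem

For $0<T<\infty$, define the Banach space
$$
Z_T=\{V\in E_T:\partial_tV\in Y_T\},\qquad \|V\|_{Z_T}=\|V\|_{E_T}+\|\partial_tV\|_{Y_T},
$$
and put $L_UV=\partial_tV-\operatorname{div}(A(U)\nabla V)$. By Lemma 3, the map $(U,V)\mapsto L_UV$ is continuous from $Z_T\times Z_T$ to $Y_T$, and
$$
\|\operatorname{div}(A(U)\nabla V)\|_{Y_T}\le C_R\|V\|_{E_T}\qquad\text{if }\|U\|_{E_T}\le R. \tag{7}
$$

**Proposition 5.** *If $\|U\|_{Z_T}\le R$, then $V\mapsto(V(0),L_UV)$ is an isomorphism from $Z_T$ onto $D_T$, and*
$$
\|V\|_{Z_T}\le C_R\big(\|V(0)\|_s+\|L_UV\|_{Y_T}\big). \tag{8}
$$

*Proof.* **The estimate.** Truncating the Fourier series in $x$ does not increase the $Z_T$ norm. The truncations converge in $Z_T$, by Dini's theorem and dominated convergence. We may therefore assume that $U$ and $V$ are trigonometric polynomials in $x$ with coefficients in $H^1(0,T)$. The energy below is then absolutely continuous, and all computations hold for almost every $t$.

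Set
$$
F=L_UV,\qquad W=\Lambda^sV,\qquad S=\Sigma\circ A,\qquad \mathcal E(t)=\int_{\mathbb T^d}S(U)W\cdot W.
$$
We use three functions of time:
$$
p=\|V\|_s=\|W\|_0,\qquad q=\|\nabla V\|_s=\|\nabla W\|_0,\qquad m=\|\nabla U\|_s+\|\partial_tU\|_{s-1}.
$$
Since $|U|\le CR$, the values at $U$ of $A$, $S$, $S^{-1}$, $DS$ and $D^2S$ are bounded by $C_R$. In particular $C_R^{-1}p^2\le\mathcal E\le C_Rp^2$.

Use (3) to write $F=\bar F+\operatorname{div}G$ and $\partial_tU=h+\operatorname{div}J$, where $h=\overline{\partial_tU}$. By (2) and the definition of the $Z_T$ norm,
$$
\|\nabla U\|_{L^\infty}+\|J\|_{L^\infty}\le Cm,\qquad \int_0^T(m^2+|h|)\,dt\le R^2+R. \tag{9}
$$

Applying $\Lambda^s$ to $L_UV=F$ gives
$$
\partial_tW=\operatorname{div}\big(A(U)\nabla W+\rho\big)+\bar F,\qquad \rho=[\Lambda^s,A(U)]\nabla V+\Lambda^sG.
$$
The commutator is unchanged if we subtract the spatially constant matrix $A(\bar U)$ from $A(U)$. Lemma 3(b) and (2) give
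$$
\|A(U)-A(\bar U)\|_s\le C_R\|U-\bar U\|_s\le C_R\min(R,m)\le C_Rm^\theta,
$$
and (2) also gives $\|\nabla V\|_\sigma\le p^\theta q^{1-\theta}$. Hence, by (4),
$$
\|\rho\|_0\le C_R(mp)^\theta q^{1-\theta}+\sqrt2\,\|F\|_{s-1}. \tag{10}
$$

We now bound the two terms of
$$
\mathcal E'=2\int S(U)W\cdot\partial_tW+\int\partial_t(S(U))\,W\cdot W.
$$
In the first, integrate by parts. By (6), the leading contribution is exactly $-q^2$. Using (9) for the derivatives of $S(U)$, we get
$$
\begin{aligned}
2\int S(U)W\cdot\partial_tW
&=-2\sum_k\int\big(S(U)\partial_kW+\partial_k(S(U))W\big)\cdot\big(A(U)\partial_kW+\rho_k\big)+2\int S(U)W\cdot\bar F\\
&\le-q^2+C_R\big(mpq+(q+mp)\|\rho\|_0+|\bar F|p\big).
\end{aligned} \tag{11}
$$

The second term equals $\int\partial_tU\cdot\phi$, where $\phi_j=(\partial_{u_j}S)(U)W\cdot W$. We have
$$
|\phi|\le C_R|W|^2,\qquad |\nabla\phi|\le C_R\big(|\nabla U||W|^2+|W||\nabla W|\big).
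$$
Insert $\partial_tU=h+\operatorname{div}J$, integrate by parts and use (9):
$$
\int\partial_t(S(U))\,W\cdot W=\int h\cdot\phi-\sum_k\int J_k\cdot\partial_k\phi\le C_R\big(|h|p^2+m^2p^2+mpq\big). \tag{12}
$$

Together, (10)–(12) give
$$
\mathcal E'+q^2\le C_R(q+mp)\Big(mp+(mp)^\theta q^{1-\theta}+\|F\|_{s-1}\Big)+C_R\big(|h|p^2+|\bar F|p\big).
$$
Each term of the first product is homogeneous of degree $2$ in $(q,\,mp,\,\|F\|_{s-1})$ and has degree less than $2$ in $q$. Young's inequality therefore yields
$$
\mathcal E'+\tfrac12q^2\le C_R(m^2+|h|)\,\mathcal E+C_R\big(\|F\|_{s-1}^2+|\bar F|p\big).
$$
By Gronwall's lemma and (9),
$$
\|V\|_{E_T}^2\le C_R\big(\|V(0)\|_s^2+\|F\|_{Y_T}^2+\|F\|_{Y_T}\|V\|_{E_T}\big).
$$
This bounds $\|V\|_{E_T}$ by the right side of (8). The bound for $\partial_tV=F+\operatorname{div}(A(U)\nabla V)$ follows from (7).

**Surjectivity.** Let $U\in Z_T$ again be arbitrary with $\|U\|_{Z_T}\le R$. For $0\le\tau\le1$, the map $A_\tau=(1-\tau)I+\tau A$ takes values in $\mathscr P$, and $\Sigma(A_\tau(u))$ is smooth in $(\tau,u)$. So the estimate just proved holds for $A_\tau$, uniformly in $\tau$. That is, the bounded operators
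$$
P_\tau:Z_T\to D_T,\qquad P_\tau V=\big(V(0),\ \partial_tV-\operatorname{div}(A_\tau(U)\nabla V)\big),
$$
satisfy $\|V\|_{Z_T}\le C_R\|P_\tau V\|_{D_T}$.

In particular, the range of the heat operator $P_0$ is closed. It contains all data with finitely many Fourier modes, since these only require solving linear ODEs. Hence $P_0$ is invertible.

If $P_\tau$ is invertible, then $\|P_\tau^{-1}\|\le C_R$. By the Neumann series, $P_{\tau'}$ is then invertible whenever $|\tau'-\tau|\,C_R\|P_1-P_0\|<1$. Finitely many such steps reach $\tau=1$. ∎

## 5. Proof of Theorem 1

### Existence

Let $\|(U^0,F)\|_{D_T}\le R$ and put $\mu=\min(1,T)^{\theta/2}$.

Proposition 5 with $U=0$ provides $U_*\in Z_T$ with $L_0U_*=0$, $U_*(0)=U^0$ and $\|U_*\|_{Z_T}\le\kappa_0R$, where $\kappa_0$ is independent of $R$ and $T$. Applied again, it shows that (8) holds for $L_{U_*}$ with a constant $\kappa=\kappa(R)\ge\kappa_0$, nondecreasing in $R$ and independent of $T$. The set
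$$
\mathcal B=\{U\in Z_T:\ U(0)=U^0,\ \|U\|_{Z_T}\le2\kappa R\}
$$
is closed in $Z_T$ and contains $U_*$.

For $U\in\mathcal B$, put $\mathcal N(U)=(A(U)-A(U_*))\nabla U$, and let $\Theta(U)\in Z_T$ be the solution of
$$
L_{U_*}\Theta(U)=F+\operatorname{div}\mathcal N(U),\qquad \Theta(U)(0)=U^0.
$$
Any fixed point of $\Theta$ solves (1).

We claim that, for $U_1,U_2\in\mathcal B$ and $V\in Z_T$,
$$
\|(A(U_1)-A(U_2))\nabla V\|_{L^2H^s}\le C_R\,\mu\,\|U_1-U_2\|_{Z_T}\|V\|_{Z_T}. \tag{13}
$$
Put $\delta=U_1-U_2$. The mean value theorem and (2) give $\|A(U_1)-A(U_2)\|_{L^\infty}\le C_R\|\delta\|_\sigma$. Hence, by (5) and Lemma 3(b),
$$
\|(A(U_1)-A(U_2))\nabla V\|_s\le C_R\big(\|\delta\|_\sigma\|\nabla V\|_s+\|\delta\|_s\|\nabla V\|_\sigma\big).
$$
It therefore suffices to show that
$$
\|\delta\|_{L^\infty H^\sigma}\le\mu\|\delta\|_{Z_T},\qquad \|\nabla V\|_{L^2H^\sigma}\le\mu\|V\|_{Z_T}.
$$
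For $T\ge1$ both are immediate. For $T<1$ they follow from the interpolation inequality in (2), Hölder's inequality in time, and the bounds
$$
\|\delta\|_{L^\infty H^{s-1}}\le T^{1/2}\|\partial_t\delta\|_{L^2H^{s-1}},\qquad \|\nabla V\|_{L^2H^{s-1}}\le T^{1/2}\|V\|_{L^\infty H^s}.
$$
The first of these uses $\delta(0)=0$. This proves (13).

Now write
$$
\mathcal N(U_1)-\mathcal N(U_2)=(A(U_1)-A(U_2))\nabla U_1+(A(U_2)-A(U_*))\nabla(U_1-U_2).
$$
We have $\|U_1\|_{Z_T}\le2\kappa R$ and $\|U_2-U_*\|_{Z_T}\le4\kappa R$. So (8) and (13) give
$$
\|\Theta(U_1)-\Theta(U_2)\|_{Z_T}\le6\kappa^2C_R\,\mu R\,\|U_1-U_2\|_{Z_T}.
$$
Choose $K(R)\ge24\kappa^2C_R$. If $\mu RK(R)\le1$, then $\Theta$ is $\frac14$-Lipschitz on $\mathcal B$. Since $\mathcal N(U_*)=0$, we also have $\|\Theta(U_*)\|_{Z_T}\le\kappa R$. Therefore
$$
\|\Theta(U)\|_{Z_T}\le\kappa R+\tfrac14\|U-U_*\|_{Z_T}\le2\kappa R\qquad\text{for all }U\in\mathcal B.
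$$
Thus $\Theta$ is a contraction of $\mathcal B$ into itself, and Banach's fixed point theorem proves (a).

### Stability

Let $U_1,U_2$ be as in (b). By (1) and (7), they belong to $Z_T$ and satisfy $\|U_i\|_{Z_T}\le C_R$. Their difference $V=U_1-U_2$ solves
$$
L_{U_1}V=F_1-F_2+\operatorname{div}\big((A(U_1)-A(U_2))\nabla U_2\big).
$$
Let $\varepsilon=\|(U_1^0-U_2^0,F_1-F_2)\|_{D_T}$. For $0<t\le T$, apply (8) on $[0,t]$, recalling that its constant does not depend on $t$. Together with Lemma 3, this gives
$$
\|V\|_{E_t}^2\le C_R\,\varepsilon^2+C_R\int_0^t\|\nabla U_2(t')\|_s^2\,\|V(t')\|_s^2\,dt'.
$$
We have $\|V(t')\|_s\le\|V\|_{E_{t'}}$ and $\int_0^T\|\nabla U_2\|_s^2\le R^2$. Gronwall's lemma therefore yields
$$
\|V\|_{E_T}^2\le C_R\,e^{C_RR^2}\varepsilon^2.
$$
After enlarging $K$, this is (b). ∎
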